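# A short construction of smooth Denjoy maps with a flat interval and of Cherry flows with non-trivial attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every irrational rotation number, Palmisano constructed a $C^\infty$ monotone circle map with a flat interval and a wandering interval. From it she obtained a Cherry flow whose quasi-minimal set is an attractor. We give short, self-contained proofs of both results. Each step of our construction consists of one convex combination and one use of the intermediate value theorem.

## 1. Results

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $f$ be a smooth non-decreasing degree-one map of $\mathbb T$. A *wandering interval* is a non-empty open arc $I$ such that the sets $f^j(I)$, $j\in\mathbb Z$, are pairwise disjoint and $f$ maps each diffeomorphically onto the next. A map with irrational rotation number and a wandering interval is a *Denjoy counterexample*.

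**Theorem A.** *Let $\rho$ be irrational and let $U\subsetneq\mathbb T$ be a closed arc, possibly a point. There is a $C^\infty$ non-decreasing degree-one map $f$ of $\mathbb T$ with rotation number $\rho$, with critical set $\{f'=0\}=U$, and with a wandering interval.*

A *quasi-minimal set* of a flow is the closure of a recurrent orbit that is neither a point nor periodic. The *basin* of a closed set $Q$ is $\{x:\omega(x)\subset Q\}$. Following Milnor [7], $Q$ is an *attractor* if its basin has positive measure and no smaller closed set has the same basin up to a null set.

**Theorem B.** *For every irrational $\rho$ there is a Cherry flow with rotation number $\rho$ whose unique quasi-minimal set is an attractor. The basin of this attractor has non-empty interior.*

Here a *Cherry flow* is a $C^\infty$ flow on $\mathbb T^2$ with no closed orbit and exactly two singularities, a hyperbolic sink and a saddle. A *saddle* is an isolated singularity with exactly two incoming and two outgoing orbits, arranged alternately. The rotation number is that of the return map to a transversal circle.

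Our saddle is flat, as is Palmisano's [9, Appendix 1]. Definition 3.1 of [9] asks for a hyperbolic saddle, but the flows constructed there do not have one. Our appendix shows that Theorem B is false under that literal reading.

### Previous work

Denjoy [1] proved that $C^2$ diffeomorphisms with irrational rotation number have no wandering interval. Yoccoz [10] extended this to smooth homeomorphisms with non-flat critical points. Graczyk, Jonker, Świątek, Tangerman and Veerman [2] treated maps with a flat interval and power-law behaviour at its ends.

In the other direction, Hall [3] constructed a $C^\infty$ counterexample with at most two critical points. Palmisano [8] adapted his method to a half-critical point. She then proved Theorem A for some non-degenerate arc $U$, and Theorem B [9, Theorems 1.1 and 1.2]. I know of no later proof. One can also get a flat interval by modifying Hall's map inside a wandering interval. That requires Hall's construction, and it leaves extra critical points, which the return map of a Cherry flow cannot have.

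The proof in [9] uses two perturbation lemmas from [3, 8] and the no-wandering theorem of [2]. It alternates between the two ends of the flat interval and carries ten inductive conditions, including bounds on lengths of iterates and prescribed critical exponents. The passage to the flow is sketched.

### What is new

We keep Hall's idea of splitting a flat interval in two and steering one piece into the other. The simplifications are as follows.

* One convex combination both opens the previous flat piece and splits off the next. All maps are $C^\infty$, only one end of the flat interval moves, and the induction tracks no lengths or exponents.
* Theorem 1.1 of [9], as stated there, needs no distortion estimate at all (see the remark in Section 3).
* To make the critical set exactly $U$, we replace the no-wandering theorem by a short inequality for rotations. No cross-ratios or continued fractions appear.
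* The flow is given by explicit formulas, up to a time change.

When $U$ is a point, the same proof gives Hall's theorem with exactly one critical point.

## 2. Preliminaries

Fix an irrational $\rho$. A *lift* is a continuous non-decreasing $F:\mathbb R\to\mathbb R$ with $F(x+1)=F(x)+1$. The corresponding lower-case letter denotes the induced circle map. We use three classical facts.

1. The rotation number $\operatorname{rot}F=\lim F^n(x)/n$ is continuous and non-decreasing in $F$.
2. (Poincaré.) If $\operatorname{rot}F=\rho$, there is a lift $H$, called a *semiconjugacy*, with $H\circ F=H+\rho$. In particular, $H$ is constant on every interval on which $F$ is constant.
3. (Weyl.) Averages of a Riemann integrable function along an orbit of an irrational rotation converge to its integral.

**Tuning.** *For every lift $F$ there is a unique $t$ with $\operatorname{rot}(F+t)=\rho$.* We write $F^*=F+t$.

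Existence follows from continuity. For uniqueness, let $\operatorname{rot}F=\rho$ and $t>0$. Choose $x$ with $H(x-t)<H(x)$, and integers $m\ge1$ and $p$ with
$$H(x-t)-H(x)<m\rho-p<0.$$
Then $F^m(x)-p>x-t$, so $(F+t)^m(x)\ge F^m(x)+t>x+p$. Hence $\operatorname{rot}(F+t)\ge p/m>\rho$.

By uniqueness and monotonicity, the constant $t$ is a $1$-Lipschitz function of $F$ in the uniform norm.

**Tame lifts.** Call a $C^\infty$ lift $F$ *tame* if $F'$ is non-increasing just to the left, and non-decreasing just to the right, of each of its zeros. Convex combinations of tame lifts are tame.

Every non-empty finite union of closed arcs, other than $\mathbb T$, is the critical set of a tame lift. Indeed, let the derivative be $\exp\bigl(-1/((x-a)(b-x))\bigr)$ on each complementary arc $(a,b)$, and normalize its integral to $1$.

The following lemma is proved in Section 4.

**Lemma 1.** *Let $G$ be a tame lift with rotation number $\rho$ and semiconjugacy $H$. Suppose that $0<c<1$, that $G'(0)=G'(c)=0$, that $G'>0$ on $(c,1)$, and that $G(0)<G(c)$. Then $H(0)<H(c)$.*

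## 3. Proof of Theorem A

We may assume $U=[0,b]$ with $0\le b<1$. Choose numbers $1>c_0>d_0>c_1>d_1>\cdots$ decreasing to $b$, and put
$$J_n=[d_n,c_n],\qquad Z_n=[0,c_{n+1}]\cup J_n .$$
Then $Z_n\subset[0,c_n]\subset Z_{n-1}$ and $\bigcap_n Z_n=U$. Let $\Psi_n$ be a tame lift with critical set $Z_n$ modulo $1$.

We construct tame lifts $F_n$ with rotation number $\rho$ and critical set $Z_n$, and integers $m_n\ge 1$ and $p_n$, such that
$$F_n^{m_k}(J_k)-p_k\subset\operatorname{int}J_{k+1}\qquad(1\le k\le n).\tag{1}$$
Start with $F_0=\Psi_0^*$.

**The inductive step.** Given $F_{n-1}$, put
$$G_s=\bigl((1-s)F_{n-1}+s\Psi_n\bigr)^* .$$
The lift $G_0=F_{n-1}$ is constant on $[0,c_n]$. For $0<s<1$, the lift $G_s$ is tame with critical set $Z_n$. Choose $0<\sigma\le2^{-n}$ so small that every $G_s$ with $s\le\sigma$ satisfies both $\|G_s-F_{n-1}\|_{C^n}\le2^{-n}$ and the open conditions (1) for $k<n$.

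Fix $y\in\operatorname{int}J_{n+1}$, and let $H$ be a semiconjugacy of $G_\sigma$. Since $G_\sigma$ is constant on $[0,y]$, Lemma 1 gives $H(y)=H(0)<H(c_n)$. Choose integers $m\ge1$ and $p$ with
$$H(y)-H(c_n)<m\rho-p<0 .$$
The left and right inequalities give, respectively,
$$G_\sigma^m(c_n)-p>y,\qquad G_0^m(c_n)-p=G_0^m(y)-p<y .$$
By the intermediate value theorem, $G_s^m(c_n)-p=y$ for some $s\in(0,\sigma)$. As $G_s$ is constant on $J_n$, we get $G_s^m(J_n)-p=\{y\}$. Set $F_n=G_s$, $m_n=m$ and $p_n=p$.

**The limit.** The $F_n$ converge with all derivatives to a lift $F$ with rotation number $\rho$, and $F'=0$ on $U$. Since $F_n'\ge(1-2^{-n})F_{n-1}'$, we have
$$F'\ge F_n'\prod_{k>n}(1-2^{-k})>0\quad\text{outside }Z_n .$$
So the critical set of $f$ is exactly $U$.

**The wandering interval.** Now let $H$ be a semiconjugacy of $F$. Passing to the limit in (1) gives $F^{m_k}(J_k)-p_k\subset J_{k+1}$. The lengths $|H(J_k)|$ are therefore non-decreasing in $k$. They also tend to $0$, because $H$ is continuous at $b$. So each $h(J_k)$ is a point, namely
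$$h(J_k)=h(J_1)+(m_1+\dots+m_{k-1})\rho .$$

The point $h(U)$ equals $h(J_1)+j\rho$ for at most one integer $j$. Hence, for $k$ large, no forward image of $J_k$ meets $U$. Likewise, the forward orbit of the point $f(U)$ meets $J_k$ at most once. Choose an open arc $I\subset J_k$ that misses this orbit.

All the sets $f^j(I)$, $j\in\mathbb Z$, then miss $U$, so $f$ maps each diffeomorphically onto the next. They are pairwise disjoint because $h$ sends them to distinct points. ∎

**Remark.** Theorem 1.1 of [9] asks only for a $C^\infty$ Denjoy counterexample with rotation number $\rho$ that is constant on an arc. For that statement Lemma 1 can be omitted. If $H(0)=H(c_n)$ at some step, then all critical points of $g_\sigma$ lie in the same fibre of $h$ as the arc $(c_{n+1},d_n)$, which itself contains none. That arc is then a wandering interval of $g_\sigma$, and one can stop.

## 4. Proof of Lemma 1

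The next inequality plays the role that the Denjoy–Koksma inequality [4] plays in the proof of Denjoy's theorem. It allows a singularity at $0$. Its proof is an average over a Kakutani tower.

**Lemma 2.** *Let $\varphi=C+\varphi_1+\varphi_2$ on $(0,1)$, where $C$ is a constant, $\varphi_1\le0$ is non-decreasing and $\varphi_2\le0$ is non-increasing. Extend $\varphi$ periodically. If $\int_0^1\varphi\ge0$, then $S_n=\sum_{j=1}^n\varphi(j\rho)$ does not tend to $-\infty$.*

*Proof.* Given $N\ge1$, choose $\varepsilon>0$ so small that the arcs $B_j=j\rho+[0,\varepsilon)$ with $0\le j\le N$ are disjoint. Let $\tau(\theta)$ be the least $j\ge0$ with $\theta\in B_j$, and let $w_j$ be the measure of $\{\tau=j\}$. Thus $w_0=\dots=w_N=\varepsilon$.

The $w_j$ are non-increasing, because $\{\tau=j+1\}-\rho\subset\{\tau=j\}$. They vanish eventually, because finitely many $B_j$ cover $\mathbb T$.

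For $\varepsilon<\theta<1$, the fractional part of $\tau(\theta)\rho$ lies in $(\theta-\varepsilon,\theta]$, so
$$\varphi(\tau(\theta)\rho)\ge C+\varphi_1(\theta-\varepsilon)+\varphi_2(\theta).$$
Integrating over $(\varepsilon,1)$ and using $\varphi_1,\varphi_2\le0$, we get
$$\sum_{n\ge N}(w_n-w_{n+1})S_n=\sum_{j\ge1}w_j\,\varphi(j\rho)\ \ge\ \int_0^1\varphi-C\varepsilon\ \ge\ -C\varepsilon .$$
The weights $w_n-w_{n+1}$ on the left are non-negative and sum to $\varepsilon$. So $S_n\ge-C$ for some $n\ge N$. ∎

*Proof of Lemma 1.* Suppose that $H(0)=H(c)$, and normalize this value to $0$. The arcs $W_j=h^{-1}(j\rho)$, $j\in\mathbb Z$, are disjoint and satisfy $g(W_j)=W_{j+1}$. For $j\neq0$ they lie in $(c,1)$, where $G'>0$. Since $W_0$ and $W_1$ are non-degenerate, all the lengths $\ell_j=|W_j|$ are positive. Also $\sum_j\ell_j\le1$.

For $0<\theta<1$ choose $x_\theta\in H^{-1}(\theta)\subset(c,1)$. When $\theta\equiv j\rho$, use the mean value theorem to choose it with $G'(x_\theta)=\ell_{j+1}/\ell_j$. Put $u=\log G'$ and $\varphi(\theta)=u(x_\theta)$.

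For some constant $C$ we have
$$u(x)=C-\int_x^1\max(u',0)-\int_c^x\max(-u',0)\qquad(c<x<1),\tag{2}$$
where both integrals are finite by tameness. Since $x_\theta$ increases with $\theta$, the function $\varphi$ has the form required in Lemma 2.

Along the backward orbit of $0$,
$$\sum_{j=1}^n\varphi(-j\rho)=\log(\ell_0/\ell_{-n})\ge\log\ell_0 .$$
The function $\max(\varphi,-M)$ is Riemann integrable for every $M$, so Weyl's theorem gives $\int\max(\varphi,-M)\ge0$. Letting $M\to\infty$ gives $\int\varphi\ge0$. But $S_n=\log(\ell_{n+1}/\ell_1)\to-\infty$, which contradicts Lemma 2. ∎

## 5. Proof of Theorem B

Take $f$ from Theorem A with $U=[-\frac14,\frac14]$. Let $I$ be its wandering interval, $h$ its semiconjugacy, and $v=f(U)$. View $\mathbb T^2$ as the annulus $\mathbb T\times[0,1]$ with $(x,1)$ glued to $(x,0)$, and put $P=(v,1)$.

We put a sink in the strip over $U$, and then pinch the top of the strip to the point $P$.

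**Step 1: the sink.** On $\mathbb T\times[0,1)$ use the coordinates $x\in[-\frac12,\frac12)$ and $z=y/(1-y)\in[0,\infty)$. Choose smooth functions $\beta(x)$ and $\gamma(z)$ with values in $[0,1]$ such that:

* $\beta>0$ exactly on $\operatorname{int}U$, and $\beta=1$ near $0$;
* $\gamma=0$ near $0$, and $\gamma=1$ for $z\ge\frac12$.

Consider the system
$$\dot x=-\beta(x)\gamma(z)\,x,\qquad \dot z=1-\beta(x)\gamma(z)\,z.\tag{3}$$
Its only zero is the hyperbolic sink $(x,z)=(0,1)$. Outside the strip $|x|<\frac14$ its orbits are vertical.

Every orbit in the strip converges to the sink. Indeed, $\dot z\ge\frac12$ while $z\le\frac12$, so eventually $\gamma=1$. Then $x\to0$, and hence $z\to1$.

Apart from the sink and the ray $\Gamma=\{x=0,\ z>1\}$, every orbit in the strip comes from $z=0$. This is clear on $x=0$. Elsewhere it follows from $\frac{d}{dt}(z/|x|)=1/|x|\ge4$.

Let $Y$ be the field (3) multiplied by $dz/dy$, so that $Y=\partial_y$ wherever $\beta\gamma=0$.

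**Step 2: pinching.** Choose a smooth $\chi:[0,1]\to[0,1]$ that equals $1$ near $0$, is positive on $[0,1)$, and vanishes to infinite order at $1$. Define a map of the annulus by
$$\Phi(x,y)=\bigl(\chi(y)\,x+(1-\chi(y))F(x),\ y\bigr).$$
It is the identity near $y=0$, and $\Phi(x,1)=(f(x),1)$. Its Jacobian $\chi+(1-\chi)F'$ vanishes only on $U\times\{1\}$. So $\Phi$ collapses this segment to $P$ and is a diffeomorphism between the complements.

Let $X_0=\Phi_*Y$. Near $y=0$ it equals $\partial_y$. Near any point of $y=1$ other than $P$, its value at $\Phi(x,y)$ is
$$\partial_y+\chi'(y)\,(x-F(x))\,\partial_x ,$$
which agrees with $\partial_y$ to infinite order along $y=1$. Thus $X_0$ is a smooth field on $\mathbb T^2\setminus\{P\}$.

We extend it across $P$ by the standard slowing-down trick. Take a locally finite partition of unity $(\psi_k)$ on $\mathbb T^2\setminus\{P\}$ with compact supports. Choose $\varepsilon_k>0$ with $\varepsilon_k\|\psi_kX_0\|_{C^k}\le2^{-k}$, and put
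$$X=\sum_k\varepsilon_k\psi_kX_0 .$$
This field is $C^\infty$ on $\mathbb T^2$ and vanishes at $P$. Elsewhere it is a smooth positive multiple of $X_0$. It therefore has the same oriented orbits, and the sink remains hyperbolic.

**Step 3: $X$ defines a Cherry flow.** Identify $\mathbb T$ with the transversal circle $\Sigma=\{y=y_0\}$, where $y_0>0$ is small. By construction:

* the orbit of $x\notin U$ returns to $\Sigma$ at $f(x)$;
* points of $\operatorname{int}U$ flow to the sink, and the two endpoints of $U$ flow to $P$;
* in backward time, every $x\ne v$ returns to $\Sigma$, while $v$ flows to $P$;
* the only non-constant orbit missing $\Sigma$ is $\Phi(\Gamma)$, which runs from $P$ to the sink.

So exactly two orbits enter $P$, both from below. Exactly two leave it: $\Phi(\Gamma)$ leaves downwards between the incoming ones, and the orbit of $v$ leaves upwards. Thus $P$ is a saddle. The return map is $f$, so the rotation number is $\rho$ and there is no closed orbit.

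**Step 4: the attractor.** Let $K\subset\Sigma$ be the set of points at which $h$ is not locally constant. Let $Q$ be the closure of the union of the orbits through $K$.

*Claim. If a forward or backward half-orbit lies outside the basin of the sink and crosses $\Sigma$ infinitely often, then its limit set $L$ equals $Q$.*

The crossing points $x_j$ satisfy $h(x_j)=h(x_0)\pm j\rho$. They visit an open arc at most once if $h$ is constant on it, and infinitely often otherwise. Hence $L\cap\Sigma=K$. The set $L$ is invariant and misses the open basin of the sink. By Step 3, $L\setminus\{P\}$ is therefore the union of the orbits through $K$. Since $L$ is closed and connected, $L=Q$. This proves the claim.

As $h(K)=\mathbb T$, we can choose $x\in K$ with $h(x)\notin h(U)+\mathbb Z\rho$. The claim applies to both halves of its orbit, so this orbit is recurrent and has closure $Q$. Conversely, the claim applies to every non-constant recurrent orbit, whose closure is therefore $Q$. So $Q$ is the unique quasi-minimal set.

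Finally, the orbits through the wandering interval $I$ fill a non-empty open set $O$. By the claim, every point of $O$ has $\omega$-limit set exactly $Q$. Thus $O$ lies in the basin of $Q$ and is disjoint from the basin of every proper closed subset of $Q$. Hence $Q$ is an attractor whose basin has non-empty interior. ∎

## Appendix. The saddle cannot be hyperbolic

Nothing above depends on this appendix, which only justifies the meaning of "saddle" in Theorem B.

Suppose that a flow as in Theorem B had a hyperbolic saddle, with eigenvalues $-\lambda\mu<0<\mu$. Let $f$ be its return map and $U$ its closed flat interval, and normalize $h(U)=0$. Since the basin of the quasi-minimal set has interior, some open arc $I$ has all its forward images disjoint from $U$. Then $h(I)$ is a point. After replacing $I$ by a forward image, we may assume $h(I)\notin\{-j\rho:j\ge0\}$.

If $\lambda>1$, the saddle contracts area. In that case Martens, van Strien, de Melo and Mendes [6] proved that no such arc exists.

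Let $\lambda\le1$. By the expansion of the Dulac map [5], at distance $s$ from $U$ on either side we have
$$|f-f(U)|=s^\lambda\bigl(a+R(s)\bigr),\qquad s^kR^{(k)}(s)=O(s^\delta)\quad(k=0,1,2),$$
for some $a,\delta>0$. So $u=-\log f'$ satisfies $du/ds=(1-\lambda)/s+O(s^{\delta-1})$, and therefore has the form (2) on $\mathbb T\setminus U$.

Define $\varphi(\theta)=u(x_\theta)$ as in Section 4, now using the mean value points of the arcs $f^j(I)$, $j\ge0$, and $f^{-j}(U)$, $j\ge1$. The sums of $\varphi$ along the forward orbit of $h(I)$ are $\log(|I|/|f^n(I)|)\ge\log|I|$. As before, this gives $\int\varphi\ge0$. But
$$\sum_{j=1}^n\varphi(-j\rho)=\log\frac{|f^{-n}(U)|}{|U|}\longrightarrow-\infty ,$$
which contradicts Lemma 2 for the rotation by $-\rho$.
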